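\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Speh}{Speh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{Rankin--Selberg Zeta integrals, closed orbits and the split non-tempered Gan--Gross--Prasad conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boisseau has shown that residues of Rankin--Selberg Zeta integrals descend to the relevant representations of Arthur type of $\GL_n\times\GL_{n+1}$, that the resulting local forms are non-zero, and that the global one satisfies an Ichino--Ikeda formula. We give a short proof of these theorems in full generality. The argument is local and treats all places alike. After a deformation of the inducing data, multiplicity one makes the Zeta integral proportional to an intertwining operator followed by an integral over a compact group.
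\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gan, Gross and Prasad conjectured in \cite{GGP} that periods and branching laws for representations of Arthur type are governed by a condition on their parameters, called relevance. For general linear groups, Boisseau \cite{Boi} attached to each relevant representation an explicit period, namely a residue of Rankin--Selberg Zeta integrals, and determined when it vanishes. He did so over number fields and over local fields of characteristic zero. This paper gives a simpler proof of his two main theorems.

Throughout, $G=\GL_n\times\GL_{n+1}$, and $H=\GL_n$ is embedded by $h\mapsto(h,\mathrm{diag}(h,1))$. We write $\times$ for normalized parabolic induction and $\sigma[s]$ for $\sigma\otimes|\det|^s$. A \emph{block} is a representation
\[
S(\sigma,d)=\sigma[\tfrac{d-1}{2}]\times\sigma[\tfrac{d-3}{2}]\times\dots\times\sigma[\tfrac{1-d}{2}],
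\]
the product being empty if $d=0$.

\subsection{The global theorem}

\subsubsection{Relevant representations of Arthur type}

Let $F$ be a number field with adele ring $\bA$. Take unitary cuspidal representations $\sigma_1,\dots,\sigma_m$ of general linear groups, integers $d_1,\dots,d_m\ge1$, and an index $0\le m_1\le m$. For $z\in\cc^m$ put $V_z=V_{z,n}\boxtimes V_{z,n+1}$, where
\begin{equation}\label{eq:V}
\begin{aligned}
V_{z,n}&=\bigtimes_{i\le m_1}S(\sigma_i,d_i)[z_i]\times\bigtimes_{j>m_1}S(\sigma_j^\vee,d_j-1)[-z_j],\\
V_{z,n+1}&=\bigtimes_{i\le m_1}S(\sigma_i^\vee,d_i-1)[-z_i]\times\bigtimes_{j>m_1}S(\sigma_j,d_j)[z_j].
\end{aligned}
\end{equation}
We assume that these are representations of $\GL_n$ and $\GL_{n+1}$. Residues of Eisenstein series map each block $S(\sigma,d)$ onto an irreducible representation $\Speh(\sigma,d)$ \cite{MW}. Replacing all blocks by these quotients gives a surjection $q:V_z\to\Pi_z$. The representations $\Pi=\Pi_0$ so obtained are exactly those of Arthur type with relevant parameter.

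\subsubsection{The Ichino--Yamana period}

Let the exponents in \eqref{eq:V} vary freely: twist the $a$-th copy of $\sigma_i$ by $x_{i,a}$ and the $c$-th copy of $\sigma_i^\vee$ by $y_{i,c}$. This gives a family $I(\lambda)$, with $\lambda=(x,y)$. We have $V_z=I(\lambda(z))$, where $\lambda(z)$ is the point
\begin{equation}\label{eq:lambda}
x_{i,a}=z_i+\tfrac{d_i+1}{2}-a,\qquad y_{i,c}=-z_i+\tfrac{d_i}{2}-c.
\end{equation}
For $V=(\rho_1\times\rho_2\times\cdots)\boxtimes(\rho'_1\times\rho'_2\times\cdots)$, local or global, set
\begin{equation}\label{eq:Lb}
L(V)=\prod_{i,j}L(\tfrac12,\rho_i\times\rho'_j),\qquad
b(V)=\prod_{i<j}L(1,\rho_i\times\rho_j^\vee)\prod_{i<j}L(1,\rho'_i\times\rho_j'^\vee).
\end{equation}
Global $L$-functions are completed. Put $\cL(\lambda)=L(I(\lambda))/b(I(\lambda))$.

By \cite[Theorem~1.1]{IY}, the regularized $H$-period $\cP(\phi,\lambda)$ of the Eisenstein series $E(\phi,\lambda)$ equals its global Zeta integral. The unramified computation \cite{CS,JS} then gives, for $\phi=\otimes_v\phi_v$ and every large enough finite set of places $\Sigma$, the identity of meromorphic functions
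\begin{equation}\label{eq:euler}
\cP(\phi,\lambda)=\cL(\lambda)\prod_{v\in\Sigma}Z_v^\natural(\phi_v,\lambda).
\end{equation}
Here $Z_v^\natural$ is the local Zeta integral divided by the local factor of $\cL$.

\subsubsection{The residue}

The subspace \eqref{eq:lambda} is cut out by the affine factors of
\[
D(\lambda)=\prod_{i=1}^m\prod_{c=1}^{d_i-1}\bigl(x_{i,d_i+1-c}+y_{i,c}+\tfrac12\bigr)\bigl(x_{i,d_i-c}+y_{i,c}-\tfrac12\bigr).
\]
Let $D_0(z)$ be the product of the $z_i+z_j$ over the pairs $i\le m_1<j$ with $\sigma_j\simeq\sigma_i^\vee$ and $d_i-d_j=\pm1$. Given a meromorphic function of $\lambda$, multiply it by $D$, restrict to $\lambda=\lambda(z)$, multiply by $D_0$, and evaluate at $z=0$. Up to a sign, this is the residue used in \cite{Boi}. We denote by $\cP^*(\phi)$ and $\cL^*$ the residues of $\cP(\phi,\lambda)$ and $\cL(\lambda)$.

\begin{theorem}[{\cite[\S1.1.3]{Boi}}]\label{thm:global}
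\leavevmode
\begin{enumerate}
\item The residue $\cP^*$ is well defined, and it descends through $q$ to an $H(\bA)$-invariant linear form on $\Pi$.
\item Each function $z\mapsto Z_v^\natural(\phi_v,\lambda(z))$ is regular at $0$. If $Z_{v,0}^\natural(\phi_v)$ denotes its value there, then for $\phi=\otimes_v\phi_v$ and $\Sigma$ large enough,
\[
\cP^*(\phi)=\cL^*\prod_{v\in\Sigma}Z_{v,0}^\natural(\phi_v).
\]
\item Every $Z_{v,0}^\natural$ is non-zero. Hence $\cP^*\neq0$ if and only if $\cL^*\neq0$.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:L} expresses $\cL^*$ through special values of Rankin--Selberg $L$-functions.

\subsection{The local theorem}

Now let $F$ be a local field of characteristic zero. The \emph{exponent} of an irreducible essentially square integrable representation $\delta$ is the real number $e(\delta)$ such that $\delta[-e(\delta)]$ is unitary. We call $\sigma$ \emph{almost tempered} if it is a product of such representations
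\[
\sigma=\delta_1\times\dots\times\delta_k\qquad\text{with}\qquad\tfrac12>e(\delta_1)\ge\dots\ge e(\delta_k)>-\tfrac12.
\]
Such a $\sigma$ is irreducible and generic, and local components of unitary cuspidal representations are of this kind \cite{JS}, \cite[I.11]{MW}. The block $S(\sigma,d)$ is then a standard module, and $\Speh(\sigma,d)$ denotes its Langlands quotient. For almost tempered $\sigma_1,\dots,\sigma_m$ we define $q:V_z\to\Pi_z$ and $Z^\natural(\phi,\lambda)$ as above.

\begin{theorem}[{\cite[\S1.2.2]{Boi}}]\label{thm:local}
The restriction $Z_z^\natural=Z^\natural(\cdot,\lambda(z))$ is meromorphic in $z$ and vanishes on $\ker q$. It is regular at $z=0$, and $Z_0^\natural$ descends to a non-zero element of $\Hom_{H(F)}(\Pi_0,\cc)$.
\end{theorem}

When every $\sigma_i$ is essentially square integrable, $\Pi_0$ runs through the representations of weak Arthur type with relevant parameter, and this is the statement of \cite{Boi}. Allowing almost tempered $\sigma_i$ lets us apply it directly at every place of a number field.

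\subsection{Remarks on Theorems~\ref{thm:global} and~\ref{thm:local}}

\subsubsection{Relation with the branching problem}

Theorem~\ref{thm:local} shows in particular that relevance implies distinction. The converse, which we do not discuss, is the subject of \cite{Gu} over $p$-adic fields and of \cite{CC} over Archimedean fields. Over $p$-adic fields the equivalence is due to Chan \cite{Ch1} for representations of Arthur type; see \cite{Pa} for unitary representations. Chan also proved that a $p$-adic standard module carries a unique invariant form up to scalars \cite{Ch2}. This form therefore descends to the Langlands quotient whenever the latter is distinguished. We use none of these results.

\subsubsection{Relation with the original proof}

The main difficulty is to show that the Zeta integral vanishes on $\ker q$. Boisseau does this globally. He identifies the Ichino--Yamana period with Zydor's, computes iterated residues of truncated periods of Eisenstein series, and passes to local fields by globalizing discrete series. His second proof, for $p$-adic fields only, rests on asymptotic expansions of Whittaker functions.

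We replace all of this by Lemma~\ref{lem:orbit} and Proposition~\ref{prop:key}. The one tool we add is the multiplicity one theorem \cite{AGRS,AG,SZ}, which we apply only to irreducible generic representations. No result of \cite{Boi} is assumed.

\subsection{About the proofs: deformation of one block}

It is enough to treat one block $S(\sigma,d)$ at a time. Relevance provides a copy of $S(\sigma^\vee,d-1)$ in the other component. We move the last $d-1$ exponents of the block, and move those of $S(\sigma^\vee,d-1)$ in the opposite direction. Along this family there is a second invariant form: reverse the block by an intertwining operator, then integrate over a closed $H$-orbit. The general member of the family is irreducible, so the two forms are proportional. At the original point the second form is still finite and non-zero, and it factors through $\Speh(\sigma,d)$ by construction. Hence so does the Zeta integral. The ratio of the two forms is never computed.

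The ingredients have precedents. The closed orbit gives the top layer of the filtration in \cite[Proposition~4.13]{BZ}, which is central to \cite{Ch1}. Our second form is a local analogue of the degenerate periods of \cite[\S5]{Boi}. Deformation of Rankin--Selberg integrals comes from \cite{CPS}, and is applied to branching laws in \cite[\S24]{Ch3}. Zeta integrals are compared with an integral over the \emph{open} orbit in \cite{LLSS}. Finally, the idea of deducing regularity and non-vanishing from factorization, by passing to a standard module, is Boisseau's \cite[\S6.1.4]{Boi}. We give a version of it that needs only convergent intertwining integrals.

\subsection{An example in rank one}

Let $\Pi_0$ be the trivial representation of $\GL_1\times\GL_2$. Then $V_0$ is the member $x=-1/2$ of the family
\[
|\cdot|^{-x-1/2}\boxtimes\bigl(|\cdot|^{1/2}\times|\cdot|^{x}\bigr).
\]
For $\Re x<1/2$, let $M_x:|\cdot|^{1/2}\times|\cdot|^x\to|\cdot|^x\times|\cdot|^{1/2}$ be the intertwining integral. We have $(M_xf)(\mathrm{diag}(t,1))=|t|^{x+1/2}(M_xf)(1)$, so $f\mapsto(M_xf)(1)$ is a non-zero $H$-invariant form. The normalized Zeta integral is a multiple of it for almost all $x$, hence also for $x=-1/2$. At that point the image of $M_x$ is the trivial representation.

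\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the classical local results that we use. Section~\ref{sec:orbit} proves the factorization property for one block. Section~\ref{sec:proofs} deduces Theorem~\ref{thm:local}, and then Theorem~\ref{thm:global}.

\section{Preliminaries on local Zeta integrals}\label{sec:prelim}

\subsection{General notation}

Until \S\ref{subsec:global}, $F$ is local of characteristic zero, and groups are identified with their $F$-points. We write $K_n$ for the standard maximal compact subgroup of $\GL_n$. Representations are smooth of finite length. If $F$ is Archimedean, they are Casselman--Wallach representations, tensor products are completed, and linear maps are continuous. Morphisms then have closed image.

A family of linear forms $R_z$ is \emph{holomorphic} if every $z\mapsto R_z(\phi)$ is. In the Archimedean case we use the Banach--Steinhaus theorem tacitly: such a family is locally equicontinuous, and a pointwise limit of a sequence of continuous forms is continuous.

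A \emph{product} is a representation $\delta_1\times\dots\times\delta_k$, given with its list of essentially square integrable \emph{factors} $\delta_i$. It is \emph{standard} if $e(\delta_1)\ge\dots\ge e(\delta_k)$. A product on $G$ is the tensor product $V$ of a product on $\GL_n$ and one on $\GL_{n+1}$, called its \emph{components}. It is standard if both components are. Twisting each factor by its own power of $|\det|$ gives a family $V[\mu]$. By restriction to the maximal compact subgroup, we realize all the $V[\mu]$ on one space.

\subsection{Zeta integrals}

Let $V$ be a product on $G$. Fix a generic character of the upper triangular unipotent subgroup $N\subset G$ which is trivial on $N\cap H$. The Jacquet integral, which is entire in $\mu$, attaches to $\phi\in V[\mu]$ a Whittaker function $W(g,\phi,\mu)$. With $L$ and $b$ formed from the factors of $V$ as in \eqref{eq:Lb}, put
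\[
\ell_{V[\mu]}(\phi)=\frac{1}{L(V[\mu])}\int_{N\cap H\backslash H}W(h,\phi,\mu)\,dh,
\qquad Z^\natural_{V[\mu]}=b(V[\mu])\,\ell_{V[\mu]}.
\]
The integral converges, locally uniformly in $\mu$, once one component is twisted by a large power of $|\det|$. If $n=0$, then $\ell_V$ is just a non-zero form on a line.

\begin{fact}\label{fact:zeta}
\leavevmode
\begin{enumerate}
\item The function $L(s,\delta\times\delta')$ has no zero, and it has no pole when $\Re s+e(\delta)+e(\delta')>0$. So if $V$ is standard, $b(V[\mu])$ is holomorphic and non-zero near $\mu=0$.
\item The forms $\ell_{V[\mu]}$ extend to an entire family of $H$-invariant forms. If $V$ is standard, then $\ell_V\ne0$.
\end{enumerate}
\end{fact}

See \cite[Theorems~2.7 and~3.1, \S8, Proposition~9.4]{JPSS} and \cite{CPS} for $p$-adic fields, and \cite[Theorems~2.1, 2.3 and~2.6]{Ja} for Archimedean fields. Where these give the entire continuation in one variable $s$ for fixed $\mu$, joint holomorphy follows from Hartogs' lemma.

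In the introduction, $b$ was formed from the $\sigma_i$ and not from their factors. The two versions differ by terms $L(1,\delta\times\delta'^\vee)$ in which $\delta$ precedes $\delta'$ inside one copy of $\sigma_i$ or $\sigma_i^\vee$. These terms are finite non-zero constants. Since Jacquet integrals can be computed in stages, the two versions of $Z^\natural$ agree up to a non-zero constant.

\subsection{Intertwining integrals}

Let $w$ permute the factors of $V$ within each component, and let $wV$ be the reordered product. We call $w$ \emph{convergent} on $V$ if $e(\delta_i)>e(\delta_j)$ for every pair $i<j$ whose order it reverses. This is an open condition on the twist $\mu$.

\begin{fact}\label{fact:J}
\leavevmode
\begin{enumerate}
\item Where $w$ is convergent, the intertwining integral $J_w:V[\mu]\to w(V[\mu])$ converges, is non-zero, and is holomorphic in $\mu$. It is compatible with induction in stages. If $w'$ is convergent on $wV$ and no pair of factors is reversed twice, then $J_{w'}J_w=J_{w'w}$ up to a non-zero scalar.
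\item On the same domain there is a holomorphic function $u$ without zeros such that, as meromorphic families,
\begin{equation}\label{eq:FE}
Z^\natural_{V[\mu]}=u(\mu)\,Z^\natural_{w(V[\mu])}\circ J_w.
\end{equation}
\end{enumerate}
\end{fact}

For the first part see \cite[\S IV]{Wa} and \cite[Chapter~10]{Wal}. The second is Shahidi's formula for local coefficients \cite{Sh84,Sh85}. That formula says that the Whittaker functions of $\phi$ and $J_w\phi$ have ratio $\prod L(1,\delta_j\times\delta_i^\vee)/L(0,\delta_i\times\delta_j^\vee)$, up to an entire function without zeros. The product runs over the reversed pairs $i<j$ of factors of $V[\mu]$. Thus $u$ is, up to such a function, $\prod L(1,\delta_i\times\delta_j^\vee)/L(0,\delta_i\times\delta_j^\vee)$, and Fact~\ref{fact:zeta}(1) applies.

\subsection{Irreducibility and multiplicity one}

\begin{fact}\label{fact:irr}
\leavevmode
\begin{enumerate}
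\item If $\rho_0,\dots,\rho_k$ are irreducible products, then $\rho_0\times\rho_1[s_1]\times\dots\times\rho_k[s_k]$ is irreducible for almost all $s\in\cc^k$. An irreducible product is isomorphic to each of its reorderings \cite{Ze,SV}.
\item A standard product has a unique irreducible quotient. It is the image of every non-zero morphism to the product taken in the opposite order \cite[VII.4]{Re}, \cite[Chapter~5]{Wal}.
\item If all $|e(\delta_i)|<1/2$, then $\bigtimes_i\Speh(\delta_i,d_i)$ is irreducible \cite[Proposition~I.9]{MW}.
\end{enumerate}
\end{fact}

Let $\sigma=\delta_1\times\dots\times\delta_k$ be almost tempered. Reversing the order of the $d$ copies of $\sigma$ is convergent on $S(\sigma,d)$, and gives an operator
\begin{equation}\label{eq:M}
M:S(\sigma,d)\longrightarrow\sigma[\tfrac{1-d}{2}]\times\dots\times\sigma[\tfrac{d-1}{2}].
\end{equation}
By (1) and (2), its image is $\Speh(\sigma,d)$. We therefore take for $q$ the intertwining integral that applies $M$ to every block. On the fixed space of the family $V_z$, it does not depend on $z$.

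By (3), $\bigtimes_i\Speh(\delta_i,d)$ is irreducible, so it is the Langlands quotient $\Speh(\sigma,d)$. By (3) again, $\Pi_z$ is irreducible for $z$ near $0$.

\begin{fact}[\cite{AGRS,AG,SZ}]\label{fact:one}
If $V$ is an irreducible representation of $G$, then $\dim\Hom_H(V,\cc)\le1$.
\end{fact}

\section{Closed orbit periods and the factorization property}\label{sec:orbit}

In this section the two components of a representation of $G$ play the same role, and we list them in either order.

\subsection{The integral over the closed orbit}

Let $1\le k\le n$. Let $A,A'$ be representations of $\GL_k$, with a non-degenerate bilinear pairing $\kappa$ such that
\begin{equation}\label{eq:kappa}
\kappa(ga,ga')=|\det g|^{-1/2}\kappa(a,a').
\end{equation}
Let $B,B'$ be representations of $\GL_{n-k}$ and $\GL_{n+1-k}$, in either order, with a $\GL_{n-k}$-invariant bilinear pairing $\beta$. For $f\in A\times B$ and $f'\in A'\times B'$, set
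\[
\Lambda(f\otimes f')=\int_{K_n}\Phi(h)\,dh,\qquad\text{where}\quad\Phi(h)=(\kappa\otimes\beta)\bigl(f(h)\otimes f'(h)\bigr).
\]

\begin{lem}\label{lem:orbit}
The form $\Lambda$ is $H$-invariant. If $B$ is irreducible and $\beta\neq0$, then $\Lambda$ is non-zero on $X\otimes(A'\times B')$ for every non-zero subrepresentation $X\subset A\times B$.
\end{lem}

\begin{proof}
Let $Q\subset\GL_n$ and $Q^+\subset\GL_{n+1}$ be the standard parabolic subgroups of types $(k,n-k)$ and $(k,n+1-k)$, with modulus characters $\Delta$ and $\Delta^+$. Then $Q=Q^+\cap\GL_n$. If $p\in Q$ has upper left block $g\in\GL_k$, we have $\Delta^+(p)=\Delta(p)|\det g|$. Hence, for $h\in\GL_n$,
\[
\Phi(ph)=\Delta(p)^{1/2}\Delta^+(p)^{1/2}|\det g|^{-1/2}\Phi(h)=\Delta(p)\Phi(h).
\]
So $\Lambda$ is the integral of a density over the compact space $Q\backslash\GL_n$, and it is invariant.

For the second assertion, consider the vectors
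\[
(\kappa(\cdot,a')\otimes\mathrm{id})f(1)\in B,\qquad f\in X,\ a'\in A'.
\]
Their span is stable under the group acting on $B$. It is non-zero, because $\kappa$ is non-degenerate and some $f\in X$ has $f(1)\ne0$. As $B$ is irreducible, the span is dense in $B$ (and equal to $B$ if $F$ is $p$-adic). We can therefore find $f\in X$, $a'\in A'$ and $v'\in B'$ with $(\kappa\otimes\beta)(f(1)\otimes a'\otimes v')=1$.

Choose $f'\in A'\times B'$ with $f'(1)=a'\otimes v'$. Then $\Phi|_{K_n}$ is a continuous function on $Q\backslash\GL_n$, equal to $1$ at the base point, and this compact space embeds in $Q^+\backslash\GL_{n+1}$. On whichever of these two flag varieties carries $f'$, take a smooth function $\eta\ge0$ equal to $1$ at the base point. If its support is small enough, then $\Re\Phi>0$ wherever $\eta\neq0$ on $Q\backslash\GL_n$. Thus $\Lambda(f\otimes\eta f')=\int_{K_n}\eta\Phi\ne0$.
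\end{proof}

\subsection{Factorization for one block}

\begin{prop}\label{prop:key}
Let $\sigma$ be almost tempered and let $d\ge2$. Let $V$ be a product on $G$ whose components are, in either order,
\[
\tau_1\times S(\sigma,d)\times\tau_2\qquad\text{and}\qquad\tau_1'\times S(\sigma^\vee,d-1)\times\tau_2',
\]
where the $\tau_i$ and $\tau'_i$ are arbitrary, possibly empty, products. Denote again by $M$ the operator on $V$ that applies \eqref{eq:M} to the block $S(\sigma,d)$. Then $\ell_V$ vanishes on $\ker M$.
\end{prop}

\begin{proof}
Put $\tau=\tau_1\times\tau_2$, $B=\sigma[\frac{d-1}{2}]\times\tau$ and $B'=\tau_1'\times\tau_2'$.

\emph{Step 1: moving the blocks to the front.}
Twist the factors of the $\tau_i$ and $\tau_i'$ independently. The space $\ker M$ does not change, and $\ell_V$ is entire in the twist. So it suffices to prove the claim for a set of twists of positive measure.

We may thus assume that all exponents in $\tau_1$ and $\tau_1'$ exceed $d/2$. The permutation $w$ that moves $\tau_1$ past $S(\sigma,d)$ and $\tau_1'$ past $S(\sigma^\vee,d-1)$ is then convergent, whether or not the block has been reversed. After removing a null set of twists, we may also assume that $B$ and $B'$ are irreducible, and that $b(V)$ and $b(wV)$ are finite. For the last point, note that a pair of factors inside one block contributes a finite constant to $b$, while every other contribution moves with the twist.

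By \eqref{eq:FE}, $\ell_V$ is now a multiple of $\ell_{wV}\circ J_w$. By Fact~\ref{fact:J}(1), $MJ_w$ and $J_wM$ agree up to a non-zero scalar, so $J_w$ maps $\ker M$ into $\ker M$. We may therefore replace $V$ by $wV$. Its components are $S(\sigma,d)\times\tau$ and $S(\sigma^\vee,d-1)\times B'$, with $B$ and $B'$ irreducible.

\emph{Step 2: a second invariant form.}
Let $x=(x_2,\dots,x_d)$ vary near the point $x^0$ given by $x_j^0=\frac{d+1}{2}-j$. Set
\[
A_x=\sigma[x_d]\times\dots\times\sigma[x_2],\qquad
A'_x=\sigma^\vee[-x_d-\tfrac12]\times\dots\times\sigma^\vee[-x_2-\tfrac12].
\]
Let $Y_x$ be the product on $G$ with components
\[
\sigma[\tfrac{d-1}{2}]\times\sigma[x_2]\times\dots\times\sigma[x_d]\times\tau\qquad\text{and}\qquad A'_x\times B'.
\]
We have $A'_{x^0}=S(\sigma^\vee,d-1)$, so $Y_{x^0}=V$. Reversing the $d$ copies of $\sigma$ is convergent near $x^0$. It gives a holomorphic family of non-zero operators
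\[
M_x:Y_x\longrightarrow(A_x\times B)\boxtimes(A'_x\times B'),\qquad M_{x^0}=M.
\]

Since $A'_x=A_x^\vee[-\frac12]$, the canonical pairing $\kappa$ satisfies \eqref{eq:kappa}. The irreducible product $B\boxtimes B'$ is isomorphic to a standard one, so it has a non-zero invariant form $\beta$ by Fact~\ref{fact:zeta}(2). Let $\Lambda$ be the form attached to $\kappa$ and $\beta$. Both $\kappa$ and $\Lambda$ are integrals over maximal compact subgroups, so on the fixed spaces they do not depend on $x$.

By Lemma~\ref{lem:orbit}, the forms $\ell'_x=\Lambda\circ M_x$ are a holomorphic family of $H$-invariant forms on $Y_x$. The image of $M_x$ is $X\boxtimes(A'_x\times B')$ for some non-zero $X\subset A_x\times B$. The same lemma therefore gives $\ell'_x\neq0$ for every $x$, including $x^0$.

\emph{Step 3: comparison.}
For almost all $x$, both components of $Y_x$ are irreducible. This is Fact~\ref{fact:irr}(1) with $\rho_0=B$ and with $\rho_0=B'$. For such $x$, Fact~\ref{fact:one} gives
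\[
\ell_{Y_x}(\phi)\,\ell'_x(\phi')=\ell_{Y_x}(\phi')\,\ell'_x(\phi)\qquad\text{for all }\phi,\phi'.
\]
By continuity the identity also holds at $x^0$. Take $\phi'$ with $\ell'_{x^0}(\phi')\neq0$. If $\phi\in\ker M$, then $\ell'_{x^0}(\phi)=0$, and so $\ell_V(\phi)=0$.
\end{proof}

\section{The split non-tempered period theorems}\label{sec:proofs}

\subsection{Proof of the local theorem}

We prove Theorem~\ref{thm:local}. In $b(V_z)$, a pair of factors in one block contributes a finite non-zero constant, because blocks are standard. Any other pair contributes a meromorphic function of some $z_i\pm z_j$ with $i\ne j$. So $Z_z^\natural=b(V_z)\ell_{V_z}$ is a well-defined meromorphic family, and near $0$ its poles are cleared by a product of linear forms.

\subsubsection{Factorization}

By exactness of induction and of tensor products, $\ker q$ is the sum of the kernels of the operators $M$ attached to the individual blocks. Blocks with at most one copy of $\sigma_i$ or $\sigma_i^\vee$ contribute nothing.

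Take $z$ near $0$, so that every $\sigma_i[z_i]$ is almost tempered. Proposition~\ref{prop:key} applies to the block $S(\sigma_i,d_i)[z_i]$, since the other component contains $S(\sigma_i^\vee,d_i-1)[-z_i]$. For $d_i\ge3$ it also applies to the block $S(\sigma_i^\vee,d_i-1)[-z_i]$, since the other component contains the twist by $z_i$ of
\[
S(\sigma_i,d_i)=\sigma_i[\tfrac{d_i-1}{2}]\times S(\sigma_i,d_i-2)\times\sigma_i[\tfrac{1-d_i}{2}].
\]
Thus $\ell_{V_z}$ vanishes on $\ker q$ for $z$ near $0$, and hence for all $z$ by holomorphy. The same follows for $Z_z^\natural$.

\subsubsection{Regularity and non-vanishing}

Sort the factors in each component of $V_0$ by decreasing exponent, keeping the order of those with equal exponents. Let $V_z^+$ be the result of applying this permutation to $V_z$, so that $V_0^+$ is standard. The inverse permutation is convergent on $V_z^+$ for $z$ in a small ball $U$ around $0$. It gives a holomorphic family $T_z:V_z^+\to V_z$.

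Since blocks are standard, $T_z$ reverses no pair inside a block, whereas $q$ reverses only such pairs. So $qT_z\neq0$ by Fact~\ref{fact:J}(1). For $U$ small, $\Pi_z$ is irreducible and $qT_z$ is onto. This means that
\begin{equation}\label{eq:span}
V_z=\ker q+\im T_z\qquad(z\in U).
\end{equation}
Shrinking $U$, we may assume by Fact~\ref{fact:zeta} that $Z^\natural_{V_z^+}$ is holomorphic on $U$. It is non-zero at $z=0$.

Let $p$ be a product of linear forms, of the smallest possible degree, such that $R_z=p(z)Z_z^\natural$ is holomorphic on $U$. By continuity, for every $z\in U$ the form $R_z$ is $H$-invariant and vanishes on $\ker q$. Likewise, \eqref{eq:FE} gives
\begin{equation}\label{eq:R}
u(z)\,R_z\circ T_z=p(z)\,Z^\natural_{V_z^+}\qquad(z\in U),
\end{equation}
where $u$ has no zero.

Suppose that a linear form $\alpha$ divides $p$. Where $\alpha(z)=0$, the form $R_z$ vanishes on $\im T_z$ by \eqref{eq:R}, so $R_z=0$ by \eqref{eq:span}. Then $R_z/\alpha(z)$ is holomorphic on $U$, contrary to the choice of $p$. Hence $p=1$, and $Z_z^\natural$ is regular at $0$. Finally, \eqref{eq:R} at $z=0$ shows that $Z_0^\natural\neq0$. This proves Theorem~\ref{thm:local}.\qed

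\subsection{Proof of the global theorem}\label{subsec:global}

Let $F$ be a number field again. For unitary cuspidal $\sigma$ and $\sigma'$, we use the following properties of the meromorphic function $L(s,\sigma\times\sigma')$ \cite{JS,Sh81,MW}. It equals $L(1-s,\sigma^\vee\times\sigma'^\vee)$ times an entire function without zeros. It does not vanish for $\Re s\geq1$. It has no real pole unless $\sigma'\simeq\sigma^\vee$, and in that case its real poles are $0$ and $1$, both simple.

\subsubsection{The quotient of $L$-functions}

We say that two indices are \emph{on the same side} if both are at most $m_1$ or both exceed $m_1$. The following expression appears in \cite[\S5.1.3]{Boi}.

\begin{lem}\label{lem:L}
The function $D\cL$ is holomorphic near $\lambda(z)$ for almost all $z$. Up to an entire function without zeros, $(D\cL)(\lambda(z))$ equals
\[
\prod_{i\le m_1<j}L\Bigl(z_i+z_j+\frac{d_i-d_j+1}{2},\sigma_i\times\sigma_j\Bigr)
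\prod_{\substack{i<j\\ \text{same side}}}L\Bigl(z_i-z_j+\frac{d_i+d_j}{2},\sigma_i\times\sigma_j^\vee\Bigr)^{-1}.
\]
Its product with $D_0(z)$ is regular at $0$, so $\cL^*$ is well defined.
\end{lem}

\begin{proof}
First consider the factors of $\cL$ that involve a single index $i$. Those in the numerator are the $L(\frac12+x_{i,a}+y_{i,c},\sigma_i\times\sigma_i^\vee)$. At $\lambda(z)$ the argument is the integer $d_i+1-a-c$. The factors of $D$ cancel exactly the simple poles that occur when this integer is $0$ or $1$. At any other integer the value is finite and non-zero. In the denominator, the arguments are integers at least $2$. Together with $D$, these factors thus restrict to a non-zero constant.

Now fix $i<j$. Put $(\rho,\zeta)=(\sigma_i\times\sigma_j^\vee,z_i-z_j)$ if $i$ and $j$ are on the same side, and $(\rho,\zeta)=(\sigma_i\times\sigma_j,z_i+z_j)$ otherwise. A factor involving both indices restricts to $L(e+\zeta,\rho)^{\pm1}$ or to $L(e-\zeta,\rho^\vee)^{\pm1}$, for a constant $e$. It is therefore regular at almost every $\lambda(z)$. In view of the functional equation, we record it as $\pm t^e$ in the first case and as $\pm t^{1-e}$ in the second.

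Let $[d]=t^{(d-1)/2}+t^{(d-3)/2}+\dots+t^{(1-d)/2}$, with $[0]=0$. Then
\[
t^{1/2}[d]-[d-1]=t^{d/2},\qquad[d]-t^{1/2}[d-1]=t^{(1-d)/2}.
\]
Write $d=d_i$ and $d'=d_j$. For indices on the same side, the records add up to
\begin{multline*}
t^{1/2}[d][d'-1]+t^{1/2}[d-1][d']-t[d][d']-[d-1][d'-1]\\
=-\bigl(t^{1/2}[d]-[d-1]\bigr)\bigl(t^{1/2}[d']-[d'-1]\bigr)=-t^{(d+d')/2}.
\end{multline*}
For indices on opposite sides, they add up to
\begin{multline*}
t^{1/2}[d][d']+t^{1/2}[d-1][d'-1]-t[d][d'-1]-[d-1][d']\\
=\bigl(t^{1/2}[d]-[d-1]\bigr)\bigl([d']-t^{1/2}[d'-1]\bigr)=t^{(d-d'+1)/2}.
\end{multline*}
This proves the formula. At $z=0$, the poles of the first product are cancelled by $D_0$. The second product is regular there because $(d_i+d_j)/2\ge1$.
\end{proof}

\subsubsection{End of the proof of Theorem~\ref{thm:global}}

Let $\phi=\otimes_v\phi_v$, and multiply \eqref{eq:euler} by $D$. By Lemma~\ref{lem:L}, and because each local $b(V_{z,v})$ is finite for almost all $z$, the result is holomorphic near almost every $\lambda(z)$. It can therefore be restricted to the subspace \eqref{eq:lambda}. This restriction is also the iterated residue of $\cP$ along the factors of $D$, taken in any order. We get
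\[
D_0(z)\,(D\cP)(\phi,\lambda(z))=D_0(z)\,(D\cL)(\lambda(z))\prod_{v\in\Sigma}Z_v^\natural(\phi_v,\lambda(z)).
\]
The $\sigma_{i,v}$ are almost tempered. By Theorem~\ref{thm:local} and Lemma~\ref{lem:L}, the right side is regular at $z=0$. So $\cP^*(\phi)$ is well defined and assertion (2) holds. This extends to sums of pure tensors by linearity, and to the completed tensor product at the Archimedean places by local equicontinuity.

Thus $\cP^*=\cL^*\bigotimes_vZ_{v,0}^\natural$, where almost all local forms take the value $1$ on the normalized spherical vector. The global $\Speh(\sigma,d)$ is an irreducible quotient of $\bigotimes'_vS(\sigma_v,d)$, and each $S(\sigma_v,d)$ has a unique irreducible quotient. So the global map $q$ is, up to isomorphism, the tensor product of the local maps $q_v$. By Theorem~\ref{thm:local}, each $Z_{v,0}^\natural$ is invariant and non-zero, and descends through $q_v$. This gives assertions (1) and (3).\qed

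\begin{thebibliography}{AGRS}
\small

\bibitem[AG]{AG} A. Aizenbud and D. Gourevitch, \emph{Multiplicity one theorem for $(\GL_{n+1}(\mathbb R),\GL_n(\mathbb R))$}, Selecta Math. 15 (2009), 271--294.

\bibitem[AGRS]{AGRS} A. Aizenbud, D. Gourevitch, S. Rallis and G. Schiffmann, \emph{Multiplicity one theorems}, Ann. of Math. 172 (2010), 1407--1434.

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ec. Norm. Sup\'er. 10 (1977), 441--472.

\bibitem[Boi]{Boi} P. Boisseau, \emph{Residues of Rankin--Selberg Zeta integrals and the split non-tempered Gan--Gross--Prasad conjectures}, arXiv:2511.21798.

\bibitem[CS]{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II: the Whittaker function}, Compos. Math. 41 (1980), 207--231.

\bibitem[Ch1]{Ch1} K. Y. Chan, \emph{Restriction for general linear groups: the local non-tempered Gan--Gross--Prasad conjecture (non-Archimedean case)}, J. Reine Angew. Math. 783 (2022), 49--94.

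\bibitem[Ch2]{Ch2} K. Y. Chan, \emph{Ext-multiplicity theorem for standard representations of $(\GL_{n+1},\GL_n)$}, arXiv:2104.11528.

\bibitem[Ch3]{Ch3} K. Y. Chan, \emph{Quotient branching law for $p$-adic $(\GL_{n+1},\GL_n)$ I: generalized Gan--Gross--Prasad relevant pairs}, arXiv:2212.05919.

\bibitem[CC]{CC} C. Chen and R. Chen, \emph{Non-tempered Gan--Gross--Prasad conjecture for Archimedean general linear groups}, arXiv:2507.04355.

\bibitem[CPS]{CPS} J. W. Cogdell and I. I. Piatetski-Shapiro, \emph{Derivatives and $L$-functions for $\GL_n$}, in Representation theory, number theory, and invariant theory, Progr. Math. 323 (2017), 115--173.

\bibitem[GGP]{GGP} W. T. Gan, B. H. Gross and D. Prasad, \emph{Branching laws for classical groups: the non-tempered case}, Compos. Math. 156 (2020), 2298--2367.

\bibitem[Gu]{Gu} M. Gurevich, \emph{On restriction of unitarizable representations of general linear groups and the non-generic local Gan--Gross--Prasad conjecture}, arXiv:1808.02640.

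\bibitem[IY]{IY} A. Ichino and S. Yamana, \emph{Periods of automorphic forms: the case of $\GL_{n+1}\times\GL_n$}, Compos. Math. 151 (2015), 665--712.

\bibitem[Ja]{Ja} H. Jacquet, \emph{Archimedean Rankin--Selberg integrals}, in Automorphic forms and $L$-functions II, Contemp. Math. 489 (2009), 57--172.

\bibitem[JPSS]{JPSS} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983), 367--464.

\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981), 499--558 and 777--815.

\bibitem[LLSS]{LLSS} J.-S. Li, D. Liu, F. Su and B. Sun, \emph{Rankin--Selberg convolutions for $\GL(n)\times\GL(n)$ and $\GL(n)\times\GL(n-1)$ for principal series representations}, Sci. China Math. 66 (2023).

\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ec. Norm. Sup\'er. 22 (1989), 605--674.

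\bibitem[Pa]{Pa} B. Pattanayak, \emph{Quotient branching laws and unitary Gan--Gross--Prasad relevance for general linear groups}, arXiv:2512.11696.

\bibitem[Re]{Re} D. Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours Sp\'ecialis\'es 17, Soc. Math. France, 2010.

\bibitem[Sh81]{Sh81} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981), 297--355.

\bibitem[Sh84]{Sh84} F. Shahidi, \emph{Fourier transforms of intertwining operators and Plancherel measures for $\GL(n)$}, Amer. J. Math. 106 (1984), 67--111.

\bibitem[Sh85]{Sh85} F. Shahidi, \emph{Local coefficients as Artin factors for real groups}, Duke Math. J. 52 (1985), 973--1007.

\bibitem[SV]{SV} B. Speh and D. Vogan, \emph{Reducibility of generalized principal series representations}, Acta Math. 145 (1980), 227--299.

\bibitem[SZ]{SZ} B. Sun and C.-B. Zhu, \emph{Multiplicity one theorems: the Archimedean case}, Ann. of Math. 175 (2012), 23--44.

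\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003), 235--333.

\bibitem[Wal]{Wal} N. Wallach, \emph{Real reductive groups I, II}, Academic Press, 1988 and 1992.

\bibitem[Ze]{Ze} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ec. Norm. Sup\'er. 13 (1980), 165--210.

\end{thebibliography}

\end{document}
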